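# On the neutral optima of informed principal problems with a continuum of types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the choice of a mechanism by a privately informed principal when the type spaces are compact metric spaces. Values may be interdependent, types may be correlated, players may take private actions, and utility need not be transferable. For continuous payoffs and a prior with a positive continuous density, we prove that a neutral optimum in the sense of Myerson exists. It is obtained as a limit of solutions of finite games attached to partitions of the principal's type space. Every neutral optimum is an expectational equilibrium, and it belongs to a weak-core in which blocking requires a positive margin. We show by an example that this margin cannot be removed from the last statement.

**Keywords:** informed principal; neutral optimum; expectational equilibrium; weak-core; continuum of types.

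## 1. Introduction

Most models of mechanism design let types range over a continuum. The general theory of design by an *informed* principal, however, was built for finitely many types. Its central difficulty is that the choice of a mechanism may reveal what the principal knows, and so change the incentives of the agents who play it.

Myerson (1983) proposed three solutions to this problem.

- An *expectational equilibrium* is a mechanism from which no type of the principal gains by announcing another game, for suitable beliefs of the agents.
- A *core mechanism* cannot be overturned by a mechanism that remains incentive compatible once the agents infer which types prefer it.
- A *neutral optimum* is unblocked for every notion of blocking that satisfies four axioms.

For finite problems, Myerson proved that neutral optima exist and that they are both expectational equilibria and core mechanisms. His proof uses a fixed point in the weights of the types and in the multipliers of finitely many incentive constraints.

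Later existence results concern more special environments. Maskin and Tirole (1990, 1992) study private and common values with finitely many types. Mylovanov and Tröger (2012) obtain strongly neologism-proof allocations for finite types and generalized private values. Koessler and Skreta (2023) treat informed information design, also with finite types. The closest result for a continuum is that of Mylovanov and Tröger (2014), which requires private values and transferable utility. Equilibria of infinite signaling games with cheap talk are obtained by Manelli (1996). To our knowledge, the existence of neutral optima has remained open for infinite type spaces.

In this paper we prove it for arbitrary compact metric type spaces, with Myerson's four axioms. We deduce that expectational equilibria exist, and that a weak form of the core is nonempty.

A limit of neutral optima of finite approximations does not by itself give the result. The axioms require extensions of the *original* problem, with continuous payoffs, whose strong solutions exceed the payoff of the candidate mechanism by a uniformly small amount. Moreover, the multipliers of finite approximations need not stay bounded as the grid is refined. We deal with this by bounding the multiplier of "type $l$ does not imitate type $j$" in proportion to the weight of the *imitated* type. The resulting estimates do not depend on the number of cells, and they give a maximum principle for the continuum problem.

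Virtual utilities, the equations that define warranted payoffs, and their realization as strong solutions of extensions are due to Myerson (1983). We take from Askoura (2019) the passage to the limit along finite games attached to partitions and the use of a margin in blocking; the latter goes back to Weber (1981). Strategies are represented by distributions, as in Milgrom and Weber (1985). For related compactness arguments for mechanisms, see Kadan, Reny and Swinkels (2017).

## 2. Preliminaries, overall framework

For a compact metric space $Y$, let $\mathcal P(Y)$ be the set of Borel probabilities with the weak topology. Let $C(Y)$ be the space of continuous real functions with the supremum norm.

Player $0$ is the principal and players $1,\dots,n$ are the agents. Player $i$ has a compact metric type space $T_i$ and a finite set $A_i$ of private actions. Refusing to participate may be one of these actions. The set $D$ of enforceable decisions is compact metric. All these sets are nonempty. Put
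$$T=\prod_i T_i,\qquad X=D\times A_0\times\dots\times A_n .$$
Player $i$ has utility $u_i:X\times T\to\mathbb R$. The common prior has marginals $m_i$, and $m=\bigotimes_i m_i$. A *problem* $\Gamma$ consists of these data, subject to the following conditions.

- **(R1)** Every $u_i$ is continuous.
- **(R2)** Every $m_i$ has full support, and the prior has a continuous, strictly positive density $f$ with respect to $m$.

Write $v_i=u_if$. Let $\Sigma_i$ be the compact convex set of probabilities on $T_{-i}\times X$ with first marginal $m_{-i}$. Define
$$V_i(t_i,\xi)=\int v_i(x,t_i,t_{-i})\,\xi(dt_{-i},dx),\qquad \xi\in\Sigma_i .$$
This function is continuous, and affine in $\xi$. We abbreviate $\Sigma=\Sigma_0$, $V=V_0$ and $B=\max|v_0|$.

Let $\mathcal R_i$ be the finite set of maps $\delta:A_i\to A_i$. Such a map acts on $X$ by changing the action of player $i$, and hence on measures. Put $R=|\mathcal R_0|$.

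A *mechanism* is a Borel map $\mu:T\to\mathcal P(X)$. It chooses a decision and privately recommends actions. A report $s_i$ determines the *slice*
$$\mu_i(s_i)=m_{-i}(dt_{-i})\,\mu(dx\mid s_i,t_{-i})\in\Sigma_i .$$
The mechanism is *incentive compatible for $i$* if
$$V_i(t_i,\mu_i(t_i))\ge V_i(t_i,\delta\mu_i(s_i))\qquad\text{for all }t_i,s_i\in T_i,\ \delta\in\mathcal R_i. \tag{1}$$
It is *feasible* if this holds for every player. The principal's interim payoff is $U^\mu(t_0)=V(t_0,\mu_0(t_0))$. Under (1) for $i=0$, this payoff is a supremum of functions $V(\cdot,\xi)$. All such suprema form a bounded equicontinuous family.

Let $q$ be a finite measure on $T_0$. We say that $\mu$ is *compatible with $q$* if (1) holds for every agent when the integration in $t_0$ is taken against $q$ instead of $m_0$. The measure $q=1_Sm_0$ represents agents who have learned that $t_0\in S$. A point mass represents agents who know $t_0$.

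We also use the agents' constraints in integrated form. For $i\ge1$, $\delta\in\mathcal R_i$ and nonnegative $a,b\in C(T_i)$, consider the continuous function
$$h(x,t)=a(t_i)\Big(\int b\,dm_i\Big)v_i(x,t)-b(t_i)\int a(r)\,v_i(\delta x,r,t_{-i})\,m_i(dr). \tag{2}$$
Its expectation under $m(dt)\mu(dx\mid t)$ is the difference of the two sides of (1), integrated against $a(t_i)b(s_i)\,m_i(dt_i)m_i(ds_i)$. Let $a,b$ range over a countable dense set of nonnegative functions, and enumerate the resulting functions as $h_1,h_2,\dots$. Put
$$g_k(t_0,\sigma)=\int h_k(x,t_0,y)\,\sigma(dy,dx),\qquad\sigma\in\Sigma .$$
If $\mu$ is compatible with $q$, then $\int g_k(t_0,\mu_0(t_0))\,q(dt_0)\ge0$ for all $k$.

## 3. Neutral optima, expectational equilibria and the weak-core

A feasible mechanism $\mu$ is *safe* if it is compatible with every point mass, and hence with every $q$. It is *undominated* if no feasible $\nu$ satisfies $U^\nu\ge U^\mu$ and $U^\nu\ne U^\mu$. A safe undominated mechanism is a *strong solution*. An *extension* of $\Gamma$ is a problem obtained by adding enforceable decisions and leaving everything else unchanged.

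**Definition 1.** A *blocking concept* assigns to every problem $\Gamma$ a set $\mathcal B(\Gamma)\subset C(T_0)$ with the following properties.

- *Domination:* if $w\in\mathcal B(\Gamma)$ and $w'\in C(T_0)$ satisfies $w'\le w$, then $w'\in\mathcal B(\Gamma)$.
- *Openness:* $\mathcal B(\Gamma)$ is open.
- *Extensions:* if $\Gamma'$ extends $\Gamma$, then $\mathcal B(\Gamma)\subset\mathcal B(\Gamma')$.
- *Strong solutions:* if $\mu$ is a strong solution of $\Gamma$, then $U^\mu\notin\mathcal B(\Gamma)$.

A feasible mechanism $\mu$ is a *neutral optimum* if $U^\mu\notin\mathcal B(\Gamma)$ for every blocking concept $\mathcal B$.

A *game form* $G$ consists of compact metric sets of plans $Z_i$ and a continuous map $\gamma:\prod_iZ_i\to\mathcal P(X)$. Players keep control of their private actions: for every $z_i$ and $\delta\in\mathcal R_i$, some $z_i'$ satisfies $\gamma(z_i',\cdot)=\delta\gamma(z_i,\cdot)$. This covers every finite communication mechanism, a plan being a message together with a response to the mediator's signal.

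A profile consists of $\pi\in\mathcal P(T_0\times Z_0)$ and, for each agent, $\tau_i\in\mathcal P(T_i\times Z_i)$ with marginal $m_i$. The marginal of $\pi$ on $T_0$ is unrestricted and describes the agents' inference. Let $w_i(t_i,z_i)$ be the integral of $\int v_i(x,t)\,\gamma(dx\mid z)$ against the distributions of the other players.

The profile is an *equilibrium* if each distribution is concentrated on pairs $(t_i,z_i)$ at which $z_i$ maximizes $w_i(t_i,\cdot)$. The principal's payoff is then $W(t_0)=\max_{z_0}w_0(t_0,z_0)$. Let $\mathcal E(G)$ be the set of these payoff functions.

The functions $w_i$ depend continuously on the profile, in the supremum norm. Equilibrium means that each $\max_{z_i}w_i-w_i$ has integral zero. Thus the equilibria form a compact set, and $\mathcal E(G)$ is compact.

**Definition 2.** A feasible mechanism $\mu$ is an *expectational equilibrium* if, for every game form $G$, some $W\in\mathcal E(G)$ satisfies $W\le U^\mu$.

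**Definition 3.** Let $\nu$ be incentive compatible for the principal, and let $\varepsilon\ge0$. We say that $\nu$ *blocks $w\in C(T_0)$ with margin $\varepsilon$* if the set $\{U^\nu>w+\varepsilon\}$ is nonempty and $\nu$ is compatible with $1_Sm_0$ for every Borel set $S$ containing it. The *weak-core* is the set of feasible mechanisms whose payoff is not blocked with any positive margin.

**Remark 1.** Margin zero gives Myerson's core. For finite $T_0$, the core and the weak-core coincide.

## 4. Existence of neutral optima

### 4.1 Existence result

**Theorem 1.** *Under (R1) and (R2), there exists an undominated neutral optimum. More precisely, there are a feasible mechanism $\mu$ and a sequence of extensions, each adding a single decision, with strong solutions whose payoffs $\Omega^K$ satisfy*
$$\limsup_K\ \max_{t\in T_0}\big(\Omega^K(t)-U^\mu(t)\big)\le0 .$$

The proof uses Lemmas 2, 3 and 4 of the appendix. In this section, $s$ and $t$ denote types of the principal, and $y$ denotes an element of $T_{-0}$.

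*Proof.* Fix an integer $K\ge2$ and put $\zeta=K^{-6}$. Choose $r>0$ such that each of $v_0,h_1,\dots,h_K$ changes by at most $\zeta$ when the principal's type moves by at most $2r$.

Partition $T_0$ into Borel cells $C_1,\dots,C_J$ of diameter at most $r$ and measures $p_j=m_0(C_j)>0$. The nearest-point cells of a maximal $r/2$-separated set will do. Pick $t_j\in C_j$.

**Step 1: a finite game.** We use the variables
$$\sigma_j\in\Sigma,\qquad c^\delta_{lj}\in[0,K],\qquad\beta_k\in[0,K],$$
where $j,l\le J$, $\delta\in\mathcal R_0$ and $k\le K$, together with
$$\lambda\in\Lambda=\Big\{\lambda\in\mathbb R^J:\ \lambda_j\ge 1/K,\ \sum_jp_j\lambda_j=1\Big\}.$$
Write $\bar c_{lj}=\sum_\delta c^\delta_{lj}$, and define
$$\kappa_j=\lambda_j+\sum_l\bar c_{jl}\lambda_lp_l,\qquad (Mw)_j=\kappa_jw_j-\lambda_j\sum_l\bar c_{lj}p_lw_l ,$$
$$L_j(\sigma)=\kappa_jV(t_j,\sigma)-\lambda_j\sum_{l,\delta}c^\delta_{lj}p_lV(t_l,\delta\sigma)+\sum_k\beta_kg_k(t_j,\sigma).$$
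For all $x,w\in\mathbb R^J$, rearranging the sums gives
$$\sum_jp_jx_j(Mw)_j=\sum_jp_j\lambda_jx_jw_j+\sum_{l,j}\bar c_{lj}\lambda_jp_jp_l\,w_l(x_l-x_j). \tag{3}$$
Taking $x\equiv1$ shows that the matrix $(p_jM_{jl})$ has positive column sums. Its off-diagonal entries are nonpositive, so it is strictly diagonally dominant by columns and invertible. Hence the equations
$$(M\omega)_j=\max_{\sigma\in\Sigma}L_j(\sigma),\qquad j\le J, \tag{4}$$
define $\omega\in\mathbb R^J$ as a continuous function of $(\lambda,c,\beta)$. Put
$$e_j=\sum_{l,\delta}p_l\big[V(t_l,\delta\sigma_j)-V(t_l,\sigma_l)\big]^+,\qquad G_k=\sum_jp_jg_k(t_j,\sigma_j),$$
$$\Delta_j=\omega_j-V(t_j,\sigma_j)+Ke_j .$$

By the Fan–Glicksberg theorem, an upper hemicontinuous correspondence with nonempty compact convex values, from a nonempty compact convex subset of a locally convex space to itself, has a fixed point. We may therefore fix values of all the variables such that:

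- $\sigma_j$ maximizes $L_j$;
- $c^\delta_{lj}$ maximizes $c'\mapsto c'\,[V(t_l,\delta\sigma_j)-V(t_l,\sigma_l)]$ on $[0,K]$;
- $\beta_k$ minimizes $\beta'\mapsto\beta'G_k$ on $[0,K]$;
- $\lambda$ maximizes $\lambda'\mapsto\sum_jp_j\lambda'_j\Delta_j$ on $\Lambda$.

By (3), (4) and the first three conditions,
$$\sum_jp_j\lambda_j\omega_j=\sum_jp_jL_j(\sigma_j)=\sum_jp_j\lambda_j\big(V(t_j,\sigma_j)-Ke_j\big)-K\sum_kG_k^- ,$$
where $G_k^-=\max(-G_k,0)$. In other words,
$$\sum_jp_j\lambda_j\Delta_j=-K\sum_kG_k^-\le0. \tag{5}$$

**Step 2: estimates independent of the partition.** We first prove that $\omega_j\ge-B$ for every $j$.

Consider the game form in which a fixed decision is enforced and the players choose their private actions. Apply Lemma 3 to it, with the measure giving mass $p_j$ to $t_j$, an outside option equal to $\omega_j$ at $t_j$, and $\theta\in(0,1)$. This gives $W$, $\eta$ and $\nu$. Put $d_j=W(t_j)-\omega_j$ and $\eta_j=\eta(t_j)$.

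By (4) and parts (i) and (ii) of that lemma,
$$(M\omega)_j\ge L_j(\nu(t_j))\ge\big(M(\omega+d)\big)_j+\sum_k\beta_kg_k(t_j,\nu(t_j)).$$
Multiply by $p_j\eta_j$, sum over $j$, and use part (iii). We obtain $\sum_jp_j\eta_j(Md)_j\le0$.

Now $\eta_l=1$ when $d_l>0$, and $\eta_l=\theta$ when $d_l<0$. Therefore $d_l(\eta_l-\eta_j)\ge0$ for all $l,j$, and (3) yields
$$\sum_jp_j\lambda_jd_j^+\le\theta\sum_jp_j\lambda_jd_j^- .$$
Since $|W|\le B$, we have $d_j^+\ge(-B-\omega_j)^+$ and $d_j^-\le B+|\omega_j|$. Letting $\theta\to0$ proves that $\omega_j\ge-B$.

It follows that $\Delta_j\ge-2B$ for all $j$. The choice of $\lambda$ forces $\lambda_j=1/K$ unless $\Delta_j$ is maximal. Thus (5) gives
$$0\ge\Big(1-\frac1K\Big)\max_j\Delta_j+\frac1K\sum_jp_j\Delta_j\ge\Big(1-\frac1K\Big)\max_j\Delta_j-\frac{2B}K ,$$
so $\max_j\Delta_j\le 2B/(K-1)$. Using (5) again, and the definition of $\Delta_j$, we obtain
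$$\omega_j\le V(t_j,\sigma_j)+\frac{2B}{K-1},\qquad e_j\le\frac{4B}K,\qquad G_k\ge-\frac{2B}K, \tag{6}$$
for every $j\le J$ and $k\le K$.

**Step 3: the limit mechanism.** Define $\sigma^K(t)=\sigma_j$ for $t\in C_j$, and
$$W^K(t)=\max_{j,\delta}V(t,\delta\sigma_j).$$
The functions $W^K$ are bounded and equicontinuous. Along a subsequence, they converge uniformly to some $W^\infty$.

We check the hypotheses of Lemma 2. Condition (a) holds by definition. For $k\le K$, (6) gives $\int g_k(t,\sigma^K(t))\,dm_0\ge-2B/K-\zeta$, which proves (c).

For (b), fix $\varepsilon>0$. Partition $T_0$ into $Q$ nonempty Borel sets on each of which $v_0$ varies by at most $\varepsilon$ in the principal's type. Here $Q$ does not depend on $K$. For one such set $E$, choose $(j,\delta)$ attaining $W^K$ at some point of $E$. For $t\in E\cap C_l$,
$$W^K(t)-V(t,\sigma^K(t))\le\big[V(t_l,\delta\sigma_j)-V(t_l,\sigma_l)\big]^++2\varepsilon+2\zeta .$$
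The first term on the right has integral at most $e_j$ over $E$. Hence
$$0\le\int\big(W^K(t)-V(t,\sigma^K(t))\big)\,dm_0\le\frac{4BQ}K+2\varepsilon+2\zeta .$$
This proves (b). Lemma 2 provides a feasible mechanism $\mu$ with $U^\mu=W^\infty$.

**Step 4: an extension with a strong solution.** Return to a fixed $K$ and to the variables of Step 1. Choose compact sets $F_j\subset C_j$ containing $t_j$.

Removing $\bigcup_{l\ne j}F_l$ from the open ball of radius $2r$ about $t_j$, for each $j$, gives an open cover of $T_0$. Let $(\chi_j)$ be a continuous partition of unity subordinate to it. Then $\chi_j=1$ on $F_j$. Define
$$\lambda(t)=\sum_j\lambda_j\chi_j(t),\qquad\alpha^\delta(s,t)=\sum_{l,j}c^\delta_{lj}\lambda_j\chi_l(s)\chi_j(t),\qquad\alpha=\sum_\delta\alpha^\delta ,$$
$$\kappa(t)=\lambda(t)+\int\alpha(t,s)\,m_0(ds),\qquad(\mathcal Mw)(t)=\kappa(t)w(t)-\int\alpha(s,t)w(s)\,m_0(ds).$$
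We have $\lambda\ge1/K$ and $0\le\alpha(s,t)\le RK\lambda(t)$, so Lemma 4 applies. Put
$$H(x,t,y)=\kappa(t)v_0(x,t,y)-\sum_\delta\int\alpha^\delta(s,t)v_0(\delta x,s,y)\,m_0(ds)+\sum_{k\le K}\beta_kh_k(x,t,y),$$
$$\Phi(t,y)=\max_{x\in X}H(x,t,y),\qquad\varphi(\cdot,y)=\mathcal M^{-1}\Phi(\cdot,y).$$
The function $\varphi$ is continuous on $T$, since $\mathcal M^{-1}$ is bounded.

Add to $D$ an isolated decision $d^*$. Whatever the private actions, let it give the principal the utility $\varphi/f$ and every agent the utility $0$. This defines an extension $\Gamma^K$ satisfying (R1) and (R2).

Extend $h_k$ and $H$ to $\Gamma^K$ by their formulas. At an outcome with decision $d^*$, every $h_k$ vanishes and $H=\mathcal M\varphi=\Phi$. Thus $H\le\Phi$ on all the outcomes of $\Gamma^K$.

The mechanism that always chooses $d^*$, with a fixed action profile, is safe. Its payoff is
$$\Omega^K(t)=\int\varphi(t,y)\,m_{-0}(dy),\qquad\text{and}\qquad\mathcal M\Omega^K(t)=\int\Phi(t,y)\,m_{-0}(dy). \tag{7}$$
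Let $\nu$ be feasible in $\Gamma^K$. Then $V(s,\delta\nu_0(t))\le U^\nu(s)$ and $\int g_k(t,\nu_0(t))\,dm_0\ge0$. Together with Lemma 4(a), these inequalities give
$$\int\lambda U^\nu dm_0=\int\mathcal MU^\nu dm_0\le\iint H\,\nu(dx\mid t,y)\,dm\le\int\Phi\,dm=\int\lambda\Omega^K dm_0 .$$
If $U^\nu\ge\Omega^K$, then continuity, positivity of $\lambda$ and full support imply $U^\nu=\Omega^K$. So $\Omega^K$ is the payoff of a strong solution of $\Gamma^K$.

**Step 5: the uniform comparison.** We now choose the sets $F_j$. By regularity, $\sum_jm_0(C_j\setminus F_j)$ can be made arbitrarily small. In this step, $o(1)$ denotes a term that tends to zero with this sum, uniformly in $t$ and $\sigma$, while the data of Step 1 remain fixed.

We have $\int\chi_l\,dm_0=p_l+o(1)$. Therefore $\kappa(t)=\sum_j\chi_j(t)\kappa_j'$, with constants $\kappa_j'=\kappa_j+o(1)$ that are positive.

If $\chi_j(t)>0$, then $t$ is within distance $2r$ of $t_j$. Replacing types by the corresponding points $t_j,t_l$ gives, for $\sigma\in\Sigma$,
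$$\int H(x,t,y)\,\sigma(dy,dx)\le\sum_j\chi_j(t)\Big[L_j(\sigma)+(\kappa_j+RK\lambda_j+K^2)\zeta\Big]+o(1).$$
Since $\kappa_j\le\lambda_j+RK$ and $K\lambda_j\ge1$, the coefficient of $\zeta$ is at most $4RK^3\lambda_j$.

For each $t$, the measurable maximum theorem (Aliprantis and Border, 2006) provides a Borel maximizer $y\mapsto x(y)$ of $H(\cdot,t,y)$ over $X$. Apply the last inequality to the element of $\Sigma$ that it induces. By (4) and (7),
$$\mathcal M\Omega^K(t)\le\sum_j\chi_j(t)(M\omega)_j+4RK^{-3}\lambda(t)+o(1). \tag{8}$$

Define
$$\tilde\omega(t)=\frac1{\kappa(t)}\sum_j\chi_j(t)\kappa_j'\omega_j .$$
This is a convex combination of the numbers $\omega_j$ with $\chi_j(t)>0$, and it equals $\omega_j$ on $F_j$. Hence $\int\chi_l\tilde\omega\,dm_0=p_l\omega_l+o(1)$, and
$$\mathcal M\tilde\omega(t)=\sum_j\chi_j(t)(M\omega)_j+o(1).$$
Compare this with (8). Since $\lambda\ge1/K$, we can choose the $F_j$ so that
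$$\mathcal M(\Omega^K-\tilde\omega)\le5RK^{-3}\lambda\qquad\text{and}\qquad\int\lambda\,dm_0\le2 .$$
Lemma 4(b) then gives $\Omega^K\le\tilde\omega+15R^2/K$. Finally, the first inequality of (6) yields
$$\Omega^K\le W^K+\zeta+\frac{2B}{K-1}+\frac{15R^2}K .$$
Along the subsequence of Step 3, this proves the inequality stated in the theorem.

**Step 6: conclusion.** Suppose that $U^\mu\in\mathcal B(\Gamma)$ for some blocking concept. By openness, $U^\mu+\varepsilon\in\mathcal B(\Gamma)$ for some $\varepsilon>0$. By domination and extensions, $\Omega^K\in\mathcal B(\Gamma^K)$ for large $K$ in the subsequence. This contradicts the axiom on strong solutions. Hence $\mu$ is a neutral optimum.

By the Arzelà–Ascoli theorem and Lemma 2, the payoffs of feasible mechanisms form a compact subset of $C(T_0)$. Among the feasible $\nu$ with $U^\nu\ge U^\mu$, choose one maximizing $\int U^\nu dm_0$. It is undominated, and it is a neutral optimum by the domination axiom. ∎

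### 4.2 Equilibrium and core properties

**Theorem 2.** *Every neutral optimum is an expectational equilibrium and belongs to the weak-core. In particular, under (R1) and (R2), some undominated mechanism has both properties.*

*Proof.* It suffices to exhibit two blocking concepts.

Let $\mathcal B_1(\Gamma)$ be the set of functions blocked with a positive margin. The domination and extension axioms are immediate. If $\nu$ blocks $w$ with margin $\varepsilon$ and $\|w'-w\|<\varepsilon/2$, then it blocks $w'$ with margin $\varepsilon/2$. This proves openness.

Suppose that $\nu$ blocks the payoff of a strong solution $\mu$, and let $S=\{U^\nu>U^\mu\}$. Use $\nu$ when the principal reports a type in $S$, and $\mu$ otherwise. The resulting mechanism gives the principal $\max(U^\nu,U^\mu)$ and is incentive compatible for her. It is incentive compatible for the agents because $\nu$ is compatible with $1_Sm_0$ and $\mu$ is safe. Since $S\neq\emptyset$, it dominates $\mu$, a contradiction.

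Next, let $\mathcal B_2(\Gamma)$ be the set of $w$ for which some game form $G$ has no $W\in\mathcal E(G)$ with $W\le w$. Domination is immediate, and openness follows from the compactness of $\mathcal E(G)$. A game form of $\Gamma$ is a game form of every extension, with the same equilibria.

Let $\mu$ be a strong solution and $G$ a game form. Apply Lemma 3 with $\rho=m_0$, $\psi=U^\mu$ and $\theta=1/K$, obtaining $W_K,\eta_K,\nu_K$. Along a subsequence, $W_K\to W\in\mathcal E(G)$. Put
$$\sigma^K(t)=\eta_K(t)\nu_K(t)+(1-\eta_K(t))\mu_0(t),\qquad W^K=\max(W_K,U^\mu).$$
Condition (a) of Lemma 2 follows from Lemma 3(i) and the feasibility of $\mu$. By Lemma 3(ii), the integrand in (b) is at most $2B/K$ almost everywhere. Condition (c) follows from Lemma 3(iii), since safety gives $g_k(t,\mu_0(t))\ge0$ for every $t$.

Thus $\max(W,U^\mu)$ is the payoff of a feasible mechanism. Since $\mu$ is undominated, $W\le U^\mu$. Hence $U^\mu\notin\mathcal B_2(\Gamma)$. ∎

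## 5. The necessity of the margin

With finitely many types, every neutral optimum belongs to Myerson's core. The following example shows that this fails for a continuum, so Theorem 2 cannot be stated with margin zero.

**Example 1.** Let $T_0=[0,1]\cup\{2\}$. The prior is half the Lebesgue measure on $[0,1]$ plus an atom of mass $1/2$ at $2$. There is one agent, with a single type, who accepts or refuses. The principal has no private choice, and $D=\{0,1\}$.

*Trade* means decision $1$ together with acceptance. Without trade, both players get $0$. With trade, the principal and the agent get $(t,1)$ if $t\in[0,1]$, and $(1,-1)$ if $t=2$. Let $\mu$ always choose decision $0$. Then $\mu$ is feasible and $U^\mu=0$.

*The mechanism $\mu$ is a neutral optimum.* For $0<\varepsilon<1$, add a decision $d^*$ that gives the agent $0$ and the principal $\varepsilon1_{[0,1]}(t)$, whatever the agent does. Always choosing $d^*$ is safe.

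Suppose that a feasible $\nu$ in this extension satisfies $U^\nu\ge\varepsilon1_{[0,1]}$, and let $x(t)$ be its probability of trade. For $t<\varepsilon$, we have $\varepsilon\le U^\nu(t)\le tx(t)+\varepsilon(1-x(t))$, so $x(t)=0$. The incentive constraint of type $2$ gives $x(t)\le x(2)$ for every $t$. Since the agent can always refuse,
$$x(2)\le\int_0^1x(t)\,dt\le(1-\varepsilon)\,x(2).$$
Therefore $x\equiv0$ and $U^\nu=\varepsilon1_{[0,1]}$. Always choosing $d^*$ is thus a strong solution. Letting $\varepsilon\to0$, the argument of Step 6 shows that $\mu$ is a neutral optimum.

*The mechanism $\mu$ is not in Myerson's core.* Let $\nu$ always recommend trade. It is incentive compatible for the principal, and $\{U^\nu>0\}=(0,1]\cup\{2\}$. Every Borel set containing this set has probability one. Given such a set, acceptance and refusal both give the agent $0$. Hence $\nu$ blocks $U^\mu$ with margin zero.

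**Remark 2.** The example separates neutral optima from the exact core. It does not show that the exact core can be empty, and we do not know whether it can.

## 6. Appendix

### 6.1 Limits of mechanisms

Call a mechanism *almost feasible* if, for every $i$ and $\delta$, inequality (1) holds for $m_i\otimes m_i$-almost every $(t_i,s_i)$.

**Lemma 1.** *An almost feasible mechanism coincides $m$-almost everywhere with a feasible mechanism.*

*Proof.* Let $\mu$ be almost feasible. Let $S_i\subset\Sigma_i$ be the support of the law of $\mu_i(s_i)$ under $m_i$, and put $Y_i=\bigcup_{\delta\in\mathcal R_i}\delta S_i$. The set $Y_i$ is compact and stable under $\mathcal R_i$.

By Fubini's theorem and the continuity of $V_i$, there is a Borel null set $N_i$ such that, for $t_i\notin N_i$, the slice $\mu_i(t_i)$ belongs to $Y_i$ and maximizes $V_i(t_i,\cdot)$ on $Y_i$.

Choose a Borel maximizer $\xi_i:T_i\to Y_i$. By disintegration with a measurable parameter (Kallenberg, 2017, Chapter 1), there is a mechanism $\nu^i$ whose slice for player $i$ at every $t_i$ is $\xi_i(t_i)$.

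Replace $\mu(t)$ by $\nu^i(t)$ whenever $i$ is the only player with $t_i\in N_i$. The new slice of player $i$ is $\mu_i(t_i)$ outside $N_i$, and $\xi_i(t_i)$ on $N_i$. Every slice now belongs to $Y_i$ and is optimal there for its own type. The stability of $Y_i$ under $\mathcal R_i$ gives (1) everywhere. ∎

**Lemma 2.** *Let $\sigma^K:T_0\to\Sigma$ be Borel maps, and let $W^K\in C(T_0)$ converge uniformly to $W$. Assume that:*

- *(a) $V(t,\delta\sigma^K(s))\le W^K(t)$ for all $t,s\in T_0$ and $\delta\in\mathcal R_0$;*
- *(b) $\int\big(W^K(t)-V(t,\sigma^K(t))\big)\,m_0(dt)\to0$;*
- *(c) $\liminf_K\int g_k(t,\sigma^K(t))\,m_0(dt)\ge0$ for every $k$.*

*Then $W=U^\mu$ for some feasible mechanism $\mu$.*

*Proof.* The measures $m_0(dt)\,\sigma^K(t)(dy,dx)$ on $T\times X$ have marginal $m$. A subsequence converges, and its limit disintegrates into a mechanism $\mu$.

By (c), every $h_k$ has nonnegative expectation under $\mu$. So the difference of the two sides of an agent's inequality (1) has nonnegative integral against every product $a(t_i)b(s_i)$ of nonnegative continuous functions. It therefore has nonnegative integral over every Borel rectangle, and is nonnegative almost everywhere.

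Fix $t$ and $\delta$, integrate (a) against a nonnegative continuous function of $s$, and pass to the limit. This gives $V(t,\delta\mu_0(s))\le W(t)$ for almost every $s$.

By (a) and (b), the functions $V(\cdot,\sigma^K(\cdot))$ converge to $W$ in $L^1(m_0)$. Testing against continuous functions gives $V(t,\mu_0(t))=W(t)$ almost everywhere.

Thus $\mu$ is almost feasible, and we apply Lemma 1. The resulting payoff is continuous and equals $W$ almost everywhere, hence everywhere. ∎

### 6.2 Game forms with an outside option

**Lemma 3.** *Let $G$ be a game form, $\rho\in\mathcal P(T_0)$, $\psi\in C(T_0)$ and $\theta\in(0,1)$. There are $W\in\mathcal E(G)$ and Borel maps $\eta:T_0\to[\theta,1]$ and $\nu:T_0\to\Sigma$ such that:*

- *(i) $V(t,\delta\nu(s))\le W(t)$ for all $t,s\in T_0$ and $\delta\in\mathcal R_0$;*
- *(ii) for $\rho$-almost every $t$, we have $V(t,\nu(t))=W(t)$, with $\eta(t)=1$ if $W(t)>\psi(t)$ and $\eta(t)=\theta$ if $W(t)<\psi(t)$;*
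- *(iii) $\int\eta(t)\,g_k(t,\nu(t))\,\rho(dt)\ge0$ for every $k$.*

*Proof.* Let the principal choose a probability $\hat\pi$ on $T_0\times Z_0\times\{\theta,1\}$ with first marginal $\rho$. The last coordinate $e$ is her probability of entering $G$. The agents choose distributions $\tau_i$ as in Section 3.

The principal maximizes the expectation of $e\,[w_0(t_0,z_0)-\psi(t_0)]$. Agent $i$ maximizes the expectation of $e\int v_i(x,t)\,\gamma(dx\mid z)$. The strategy sets are compact and convex. The payoffs are continuous, and affine in each player's own strategy. By the Fan–Glicksberg theorem there is a Nash equilibrium. By measurable selection, each equilibrium distribution is concentrated on pointwise best replies.

Write the marginal of $e\,\hat\pi$ on $T_0\times Z_0$ as $\eta(t)\rho(dt)\pi_t(dz_0)$. Since $e>0$, the plan $z_0$ almost surely maximizes $w_0(t,\cdot)$. After normalization, this measure and the $\tau_i$ form an equilibrium of $G$. Let $W$ be its payoff. The optimal choice of $e$ gives the stated values of $\eta$.

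Consider the mechanism that plays $\pi_{t_0}$ and $\tau_i(\cdot\mid t_i)$ on behalf of the reported types. Let $\nu(t_0)$ be its slice for the principal. A false report, followed by a change of the recommended action, has the same effect as a mixture of plans in $G$. It therefore gives no more than a best plan, whereas truthful obedience gives exactly as much for almost every type.

For the principal, this proves (i) and (ii). For an agent, it proves (1) with $m_0$ replaced by $\eta\rho$, for almost every $t_i$ and every $s_i$. Integrating as in (2) gives (iii). ∎

### 6.3 A maximum principle

**Lemma 4.** *Let $\lambda\ge1/K$ and $\alpha$ be continuous, with $0\le\alpha(s,t)\le RK\lambda(t)$. Define $\kappa$ and $\mathcal M$ as in Step 4. Then, for $w\in C(T_0)$:*

- *(a) $\int\mathcal Mw\,dm_0=\int\lambda w\,dm_0$;*
- *(b) if $\mathcal Mw\le\varepsilon\lambda$ with $\varepsilon\ge0$, then $w\le\varepsilon\big(1+RK^2\int\lambda\,dm_0\big)$;*
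- *(c) $\mathcal M$ is a bijection of $C(T_0)$ with a bounded inverse.*

*Proof.* Part (a) is Fubini's theorem. Under the hypothesis of (b), for every $t$,
$$\kappa(t)w^+(t)\le\varepsilon\lambda(t)+\int\alpha(s,t)w^+(s)\,m_0(ds).$$
Integrating and using (a) gives $\int\lambda w^+dm_0\le\varepsilon\int\lambda\,dm_0$. Hence $\int w^+dm_0\le K\varepsilon\int\lambda\,dm_0$. Since $\kappa\ge\lambda$, the displayed inequality also gives $w^+\le\varepsilon+RK\int w^+dm_0$. This proves (b).

Applying (b) with $\varepsilon=0$ to $w$ and $-w$ shows that $\mathcal M$ is injective. It is an invertible multiplication operator minus a compact integral operator. The Fredholm alternative gives (c). ∎
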